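\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\tg}{\tilde g}
\newcommand{\tG}{\tilde G}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of log-H\"older continuity]{A short proof of log-H\"older continuity of the rotation number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Gorodetski and Kleptsyn proved that the rotation number of a family of circle cocycles with an ergodic base is a log-H\"older function of the parameter. We obtain their theorem by summing one elementary inequality along a pair of orbits. The resulting estimate has an explicit constant and holds for every pair of parameters.
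\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

The rotation number goes back to Poincar\'e \cite{Po}, and its dependence on a parameter is one of the oldest questions in circle dynamics. The answer is sensitive to the smoothness of the family. The rotation number is $1/2$-H\"older for strictly monotone $C^2$ families of diffeomorphisms \cite{Gr}, while for a generic monotone $C^1$ family in which it is not constant, it is not H\"older at all \cite{La}. For periodic scalar differential equations with Lipschitz right-hand side, Ibrahim and Monneau \cite[Proposition 3.1]{IM} found the sharp modulus of continuity $1/|\log\eps|$. They compare two solutions over a time of order $|\log\eps|$, using a uniform bound on the Lipschitz constant.

The same modulus appears for cocycles. Craig and Simon \cite{CS} established it for the integrated density of states of ergodic Schr\"odinger operators, that is, for the rotation number of Schr\"odinger cocycles. This was extended to a class of affine families of linear cocycles in \cite[Proposition 5.1]{BCDFK}. Both proofs rest on a Thouless formula. Gorodetski and Kleptsyn \cite[Theorem 2.5]{GK} then showed that linearity is irrelevant: the estimate holds for smooth circle cocycles, provided that the derivative in the parameter is bounded and the logarithm of the maximal derivative along the fiber is integrable. See \cite{DGK} for later work on increments of the rotation number and on H\"older regularity in the random case.

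Here we give a simpler proof of the theorem of Gorodetski and Kleptsyn. Their argument, the only one we know in this generality, follows the gap between two lifted orbits whose parameters differ by a small $\eps$. It introduces the times at which the gap first reaches $1,2,3,\dots$, controls the overshoot at each of these times, bounds from below the expansion spent between two consecutive ones, and finally estimates their frequency. We replace all of these steps by a change of variable. If the gap is measured by the function
\[
\Phi(t)=\int_0^t\frac{du}{\eps+\{u\}},
\]
where $\{u\}$ is the fractional part, then its increase in one iteration has a bound that does not depend on the position of the orbits. Adding up these bounds proves the theorem.

Two ingredients are borrowed. The comparison of two orbits comes from \cite{GK}, as does the observation that within one turn the gap plus the size of the perturbation grows at most geometrically \cite[Corollary 2.9]{GK}. Measuring the distance $t$ between two trajectories by $\log(1+t/\eps)$ is a familiar device in the stability theory of differential equations; see in particular Crippa and De Lellis \cite{CDL}. Our contribution is to join these logarithms, one for each turn, into a single Lipschitz function on the line. After that, the passage from one turn to the next needs no separate treatment.

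Section \ref{s.2} contains the setting, the statement and the whole proof. In Section~\ref{s.3} we compute the constant that it gives in the Craig--Simon Theorem.

\section{Preliminaries and Main Result}\label{s.2}

\subsection{Preliminaries}

Let $\sigma$ be an ergodic measure preserving transformation of a probability space $(\fM,\mu)$, and let $J\subseteq\R$ be an interval. For $a\in J$ and $\omega\in\fM$, let $\tg_{a,\omega}:\R\to\R$ be a lift of an orientation-preserving homeomorphism of $\R/\Z$. Thus
\begin{equation}\label{e.lift}
\tg_{a,\omega}\ \text{is increasing},\qquad \tg_{a,\omega}(x+1)=\tg_{a,\omega}(x)+1.
\end{equation}
We assume that $\omega\mapsto\tg_{a,\omega}(x)$ is bounded and measurable for each $a$ and $x$, and write
\[
\tG_{0,a,\omega}=\mathrm{id},\qquad
\tG_{n+1,a,\omega}=\tg_{a,\sigma^{n}\omega}\circ\tG_{n,a,\omega}.
\]
The \emph{rotation number} $\rho(a)$ is defined by the following classical fact; see \cite[Section~5]{Her} or \cite[Proposition A.1]{GK21}.

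\begin{prop}\label{p.rotnum}
For each $a\in J$ there is $\rho(a)\in\R$ such that $\frac1n\tG_{n,a,\omega}(x)\to\rho(a)$ as $n\to\infty$, for $\mu$-a.e.\ $\omega$ and all $x\in\R$.
\end{prop}

No topology on $\fM$ is needed for this. It is Kingman's theorem for the subadditive sequence $\max_x(\tG_{n,a,\omega}(x)-x)$, since by \eqref{e.lift} the function under the maximum varies by at most $1$.

\subsection{Main result}

We prove the theorem in the following form.

\begin{theorem}\label{t.main}
Let $C>0$, and let $M_\omega\ge1$ be a measurable function on $\fM$ with $\int_{\fM}\log M_\omega\,d\mu(\omega)<\infty$. Suppose that for all $a,a'\in J$, $\omega\in\fM$ and $x,y\in\R$,

\vspace{3pt}

1) $|\tg_{a',\omega}(x)-\tg_{a,\omega}(x)|\le C\,|a'-a|$;

\vspace{3pt}

2) $|\tg_{a,\omega}(y)-\tg_{a,\omega}(x)|\le M_\omega\,|y-x|$.

\vspace{3pt}

\noindent Then for all distinct $a,a'\in J$,
\begin{equation}\label{e.main}
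|\rho(a')-\rho(a)|\le\frac{R}{\log\left(1+|a'-a|^{-1}\right)},
\qquad R=C+\int_{\fM}\log M_\omega\,d\mu(\omega).
\end{equation}
In particular, $|\rho(a')-\rho(a)|\le R\left(\log|a'-a|^{-1}\right)^{-1}$ whenever $0<|a'-a|\le1/2$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.5]{GK}. There $\sigma$ is a homeomorphism of a compact metric space, the family is smooth with $|\partial_a\tg_{a,\omega}|\le C$, and the function $M_\omega=\max\{2,\max_{x,a}|\partial_x\tg_{a,\omega}(x)|\}$ has integrable logarithm. Conditions 1) and 2) then hold by the mean value theorem.
\end{remark}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{t.main}]
Put $\eps=|a'-a|$ and $L=\log(1+1/\eps)$. Define $\Phi:\R\to\R$ by
\[
\Phi(k+t)=kL+\log(1+t/\eps),\qquad k\in\Z,\quad 0\le t\le1.
\]
The pieces agree at the integers and have slope between $0$ and $1/\eps$, so $\Phi$ is Lipschitz with constant $1/\eps$. Also, $\Phi(0)=0$ and $\Phi(d)\ge L(d-1)$ for all $d\in\R$.

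\begin{lemma}\label{l.step}
For all $\omega\in\fM$ and $x,y\in\R$,
\[
\Phi\bigl(\tg_{a',\omega}(y)-\tg_{a,\omega}(x)\bigr)\le\Phi(y-x)+\log M_\omega+C.
\]
\end{lemma}

\begin{proof}
Write $y-x=k+t$ with $k\in\Z$ and $0\le t<1$. By \eqref{e.lift},
\[
\tg_{a,\omega}(y)-\tg_{a,\omega}(x)=k+s,\qquad\text{where}\quad s=\tg_{a,\omega}(x+t)-\tg_{a,\omega}(x)\in[0,1].
\]
Condition 2) gives $s\le M_\omega t$. As $M_\omega\ge1$, it follows that
\[
\Phi\bigl(\tg_{a,\omega}(y)-\tg_{a,\omega}(x)\bigr)-\Phi(y-x)=\log\frac{\eps+s}{\eps+t}\le\log M_\omega.
\]
By 1), replacing $\tg_{a,\omega}(y)$ with $\tg_{a',\omega}(y)$ moves the argument of $\Phi$ by at most $C\eps$, and hence its value by at most $C$.
\end{proof}

Let $d_n=\tG_{n,a',\omega}(0)-\tG_{n,a,\omega}(0)$, so that $d_0=0$. Applying the lemma at $\omega,\sigma\omega,\dots,\sigma^{n-1}\omega$ along these two orbits, we get
\[
L(d_n-1)\le\Phi(d_n)\le nC+\sum_{j=0}^{n-1}\log M_{\sigma^j\omega}.
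\]
Divide by $n$ and let $n\to\infty$. For $\mu$-a.e.\ $\omega$, Proposition \ref{p.rotnum} on the left and Birkhoff's ergodic theorem on the right give $L\,(\rho(a')-\rho(a))\le R$. Exchanging $a$ and $a'$ yields~\eqref{e.main}.
\end{proof}

\section{The Craig--Simon Theorem with an explicit constant}\label{s.3}

As explained in \cite[Section 3]{GK}, the one-dimensional Craig--Simon Theorem follows from the result on rotation numbers. We go through this deduction to record the constant.

Let $\sigma$ be invertible, let $f:\fM\to\R$ be measurable, and consider the operators
\[
[H_\omega\phi](n)=\phi(n+1)+\phi(n-1)+f(\sigma^n\omega)\phi(n)
\]
in $\ell^2(\Z)$. Their integrated density of states $N(E)$ is the almost sure limit, as $n\to\infty$, of the proportion of eigenvalues of the restriction of $H_\omega$ to $[1,n]$ that do not exceed~$E$.

Identify $x\in\R/\Z$ with the line spanned by $v(x)=(\cos\pi x,\sin\pi x)$. The matrix
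\[
A_E(\omega)=\begin{pmatrix}E-f(\omega)&-1\\ 1&0\end{pmatrix}
\]
then acts on $\R/\Z$ and never fixes $0$. Let $\tg_{E,\omega}$ be the lift of this action with $\tg_{E,\omega}(0)\in(0,1)$; it is smooth in $(E,x)$. For these lifts, Sturm oscillation theory gives
\begin{equation}\label{e.ids}
N(E)=1-\rho(E),
\end{equation}
see \cite{DS}. (The identity is often written as $N=1-2\rho$, with angles measured in units of $2\pi$ rather than $\pi$.)

\begin{theorem}[cf.\ {\cite[Theorem 5.2]{CS}}]\label{t.CS}
Suppose that $\log(1+|f|)\in L^1(\mu)$. Then for every $K>0$ and all distinct $E,E'\in[-K,K]$,
\[
|N(E')-N(E)|\le\frac{\frac1\pi+2\int_{\fM}\log(1+K+|f|)\,d\mu}{\log\left(1+|E'-E|^{-1}\right)}.
\]
\end{theorem}

\begin{proof}
Let $w=(w_1,w_2)=A_E(\omega)v(x)$. Since $\partial_Ew=(w_2,0)$ and $\det A_E(\omega)=1$, differentiating the polar angle of $w$ gives
\[
\left|\partial_E\tg_{E,\omega}(x)\right|=\frac{w_2^2}{\pi|w|^2}\le\frac1\pi,
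\qquad
\partial_x\tg_{E,\omega}(x)=\frac1{|w|^2}\le\|A_E(\omega)^{-1}\|^2.
\]
Moreover, $\|A_E(\omega)^{-1}\|\le1+|E-f(\omega)|$. So Theorem \ref{t.main} applies on $J=[-K,K]$ with $C=1/\pi$ and $M_\omega=(1+K+|f(\omega)|)^2$, and \eqref{e.ids} finishes the proof.
\end{proof}

Limit periodic potentials show that the log-H\"older modulus of continuity of $N$ is the best possible in general \cite{GaK}. Hence, as was observed in \cite{GK}, the same is true of the modulus in Theorem \ref{t.main}.

\end{document}
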